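\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,bbm}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\triv}{\mathbbm{1}}
\newcommand{\up}{\big\uparrow}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{Question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On permutation characters and Sylow $2$-subgroups of $\fS_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_n$ be a Sylow $2$-subgroup of $\fS_n$. We find an explicit threshold on the number of parts of a partition labelling a constituent of $(\triv_{P_n})\up^{\fS_n}$. The threshold is exact when the boxes outside the first row and column form a balanced diagram, and it is correct up to a constant factor for every non-hook partition. We also count the missing characters up to an exponentially smaller error, and we express every multiplicity as a number of standard tableaux.
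\end{abstract}

\maketitle

\section{Introduction}

This article concerns a problem left open by Giannelli and Law in \cite{GL1}. They determined the irreducible constituents of the permutation character of $\fS_n$ on the cosets of a Sylow $p$-subgroup for every odd prime $p$, and showed that at most two characters are missing when $n>10$. We treat the remaining prime. Throughout, $P_n$ is a Sylow $2$-subgroup of $\fS_n$, and for $\lambda\vdash n$ we put
$$Z^\lambda=\langle(\triv_{P_n})\up^{\fS_n},\chi^\lambda\rangle .$$

Let $\ell(\lambda)$ be the number of parts of $\lambda$. The \emph{interior} $\sI\lambda$ is the partition left after deleting the first row and the first column of $\lambda$, and $m(\lambda)=|\sI\lambda|$. A non-empty partition $\nu$ is \emph{$\eps$-balanced} if $\nu_1,\ell(\nu)\le\eps|\nu|$. For $1\le m\le n$, put
\begin{equation}\label{eq:b}
j=\max\{1,\lfloor\log_2(n/m)\rfloor\},\qquad q=\lfloor n/2^j\rfloor,\qquad b_n(m)=q+r+(j-1)m,
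\end{equation}
where $r$ is the number of ones in the binary expansion of $n-2^jq$. Thus $b_n(m)=\lceil n/2\rceil$ for $m\ge\lfloor n/4\rfloor$, and $b_n(m)=m\log_2(n/m)+O(m+\log n)$ in general.

\begin{thmA}
Let $\lambda\vdash n$ be a non-hook partition, and let $\ell=\ell(\lambda)$ and $m=m(\lambda)$.
\begin{itemize}
\item[(i)] If $Z^\lambda>0$, then $\ell\le b_n(m)$.
\item[(ii)] We have $Z^\lambda>0$ if $m\le n/16$ and $\ell\le b_n(m)-m+1$, and also if $\ell\le m/40$. In particular, $Z^\lambda>0$ whenever $\ell\le b_n(m)/200$.
\item[(iii)] There is an absolute constant $\eps>0$ such that, whenever $\sI\lambda$ is $\eps$-balanced,
$$Z^\lambda>0\quad\text{if and only if}\quad \ell\le b_n(m).$$
\end{itemize}
\end{thmA}

Almost all partitions of $m$ are $\eps$-balanced as $m\to\infty$, and (iii) puts no condition on the first row or column of $\lambda$. When $m$ is large we can allow many long rows and columns.

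\begin{thmB}
For every $\eta>0$ there is an integer $K$ with the following property. If $\lambda\vdash n$ has at least $(\frac14+\eta)n$ boxes $(i,i')$ with $i,i'>K$, then $Z^\lambda>0$ if and only if $\ell(\lambda)\le\lceil n/2\rceil$.
\end{thmB}

By Theorem A(i), the constant $\frac14$ cannot be lowered.

For odd primes, \cite{GL1} has been extended to other characters of the Sylow subgroup \cite{GL2,GL3}. Much less was known for the prime $2$. A hook satisfies $Z^\lambda>0$ exactly when $\ell(\lambda)$ is at most the number of ones in the binary expansion of $n$ (see \cite{G,V}). Law and Okitani \cite{LO} showed that $Z^\lambda=0$ if $\ell(\lambda)>\lceil n/2\rceil$, found further vanishing criteria, and treated several special shapes. They also proved that the proportion of $\lambda\vdash n$ with $Z^\lambda=0$ tends to zero. Recently Vanzi \cite{V} proved that, for $n\ge11$, every non-hook partition with at most $b_n(1)$ parts has $Z^\lambda>0$. This number is of order $\log n$, and it is the best bound that does not depend on the shape. The bounds $b_n(1)$ and $\lceil n/2\rceil$ are the two ends of the threshold in Theorem A.

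The irreducible representations of the Hecke algebra $\mathcal H=\mathcal H(\fS_n,P_n,\triv_{P_n})$ correspond to the partitions with $Z^\lambda>0$ \cite[Theorem 11.25]{CR}. We obtain an asymptotic counterpart of \cite[Corollary B]{GL1}, which sharpens the density theorem of \cite{LO}. Here $p(n)$ is the partition function.

\begin{corC}
As $n\to\infty$, the number of $\lambda\vdash n$ with $Z^\lambda=0$ is
$$\sum_{i=0}^{\lfloor n/2\rfloor-1}p(i)\ +\ \exp\Big(\big(\tfrac{\pi}{\sqrt6}+o(1)\big)\sqrt n\Big).$$
The number of irreducible representations of $\mathcal H$ is $p(n)$ minus this quantity.
\end{corC}

The sum is $\exp((\pi/\sqrt3+o(1))\sqrt n)$. Hence almost every missing character is missing because its partition has more than $\lceil n/2\rceil$ parts.

Giannelli and Law also asked for a combinatorial description of the multiplicities. We give one for the prime $2$, in terms of the \emph{dyadic} tableaux of Definition \ref{def:dyadic}. It comes from iterating the known splitting of the square of a Schur function \cite{CL,R}.

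\begin{thmD}
For every partition $\lambda$, the multiplicity $Z^\lambda$ is the number of dyadic standard tableaux of shape $\lambda$.
\end{thmD}

Theorem D is an exact criterion for all shapes, but we do not obtain a closed list of constituents like that of \cite{GL1}. For unbalanced interiors a gap remains between parts (i) and (ii) of Theorem A, and $b_n(m)$ is not always the right answer (Remark \ref{rem:unbalanced}). We have not computed $\eps$.

\begin{Question}
What is the exact threshold when the interior is a single row or a single column?
\end{Question}

\section{Notation and Preliminaries}

\subsection{The Littlewood--Richardson rule}
We use the notation of \cite{M} for symmetric functions, and write $f\le g$ if $g-f$ is Schur-positive. As in \cite{GL2,LO}, we let $\mu^1\star\cdots\star\mu^k$ be the set of $\lambda$ such that $s_\lambda$ occurs in $s_{\mu^1}\cdots s_{\mu^k}$. The operation $\star$ extends to sets of partitions, and is commutative and associative. The following facts are standard.

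\begin{itemize}
\item[(L1)] Both $\mu+\nu$ and $\mu\cup\nu$ lie in $\mu\star\nu$. Each $\lambda\in\mu\star\nu$ contains $\mu$, and has $\lambda_1\le\mu_1+\nu_1$ and $\ell(\lambda)\le\ell(\mu)+\ell(\nu)$. If $\mu\subseteq\lambda$, then $\lambda\in\mu\star\nu$ for some $\nu$.
\item[(L2)] We have $\lambda\in(\nu_1)\star(\nu_2)\star\cdots$ if and only if $\lambda$ dominates $\nu$.
\item[(L3)] If $\lambda\in\mu^1\star\cdots\star\mu^k$ and $\kappa\in\nu^1\star\cdots\star\nu^k$, then $\lambda+\kappa\in(\mu^1+\nu^1)\star\cdots\star(\mu^k+\nu^k)$ (see \cite{Z}).
\end{itemize}

Let $\sR\lambda$ and $\sC\lambda$ be obtained from $\lambda$ by deleting the first row and the first column respectively, so that $\sI\lambda=\sR\sC\lambda=\sC\sR\lambda$. For non-empty $\lambda$ put $a(\lambda)=\lambda_1-1$. Then $|\lambda|=\ell(\lambda)+a(\lambda)+m(\lambda)$. For single variables $x$ and $t$ we have, in plethystic notation,
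\begin{equation}\label{eq:lead}
s_\lambda[X+x]=x^{\lambda_1}s_{\sR\lambda}[X]+\cdots,\qquad s_\lambda[X-t]=(-t)^{\ell(\lambda)}s_{\sC\lambda}[X]+\cdots,
\end{equation}
where the omitted terms have lower degree in $x$ and in $t$ respectively. Comparing leading terms in a product gives the \emph{row and column removal} rules.

\begin{itemize}
\item[(L4)] The map $\sR$ is a bijection from $\{\lambda\in\mu^1\star\cdots\star\mu^k:\lambda_1=\sum_i\mu^i_1\}$ onto $\sR\mu^1\star\cdots\star\sR\mu^k$. The same holds for $\sC$, with the condition $\ell(\lambda)=\sum_i\ell(\mu^i)$.
\end{itemize}

\begin{lem}\label{lem:hook}
Let $\mu^1,\dots,\mu^k$ be non-empty, let $|\lambda|=\sum_i|\mu^i|$, and put $L=\sum_i\ell(\mu^i)$.
\begin{itemize}
\item[(i)] If $\lambda\in\mu^1\star\cdots\star\mu^k$, then $m(\lambda)\ge\sum_i m(\mu^i)$.
\item[(ii)] If $\sI\lambda\in\sI\mu^1\star\cdots\star\sI\mu^k$ and $L-k<\ell(\lambda)\le L$, then $\lambda\in\mu^1\star\cdots\star\mu^k$.
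\end{itemize}
\end{lem}

\begin{proof}
(i) We may assume that $k=2$. If $\lambda_1=\mu^1_1+\mu^2_1$, then $\ell(\lambda)\le L-1$ by row removal and (L1). So in all cases $\lambda_1+\ell(\lambda)\le\mu^1_1+\mu^2_1+L-1$, which is the claim.

(ii) Let $e=L-\ell(\lambda)$. If $e=0$, then $a(\lambda)=\sum_i a(\mu^i)$, and we remove first the column and then the row. If $e>0$, choose $\nu\in\sI\mu^1\star\cdots\star\sI\mu^{e+1}$ with $\sI\lambda\in\nu\star\sI\mu^{e+2}\star\cdots\star\sI\mu^k$. Apply (L4) in the other order. This gives $\mu\in\mu^1\star\cdots\star\mu^{e+1}$ with $\sI\mu=\nu$ and $\ell(\mu)-1=\sum_{i\le e+1}(\ell(\mu^i)-1)$. Replacing the first $e+1$ factors by $\mu$ reduces us to the case $e=0$.
\end{proof}

\begin{lem}\label{lem:tiles}
Suppose that at least $kdw$ boxes remain after deleting the first $d-1$ rows and the first $w-1$ columns of $\lambda$. Then $\lambda$ contains a member of $(w^d)^{\star k}$.
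\end{lem}

\begin{proof}
Divide the quadrant into a grid of $d\times w$ tiles. If $(i+d-1,i'+w-1)$ is a box of $\lambda$, then the tile containing $(i,i')$ lies in $\lambda$. So $\lambda$ contains at least $k$ tiles. Adding $k$ of them one at a time, in order of rows and then columns, gives a chain of partitions whose successive differences are translates of $(w^d)$.
\end{proof}

\subsection{The permutation character}
Let $F_n=\sum_{\lambda\vdash n}Z^\lambda s_\lambda$, with $F_0=1$, and let $\Omega=\{\lambda: Z^\lambda>0\}$. The wreath product structure of $P_n$ shows that $F_n$ is the product of the $F_{2^i}$ over the binary expansion of $n$, and that
$$F_{2N}=h_2[F_N]=F_N[h_2]$$
when $N$ is a power of $2$. We will often use $h_2[f+g]=h_2[f]+fg+h_2[g]$ and $h_2[f]+e_2[f]=f^2$.

Parts (i) and (ii) of the next lemma are known (see \cite{G,LO,GuL}), and (iii) is an instance of \cite[Proposition 1.16]{BCV}. We include the short proofs. An \emph{almost hook} is a partition with interior $(1)$.

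\begin{lem}\label{lem:values}
Let $N=2^k$.
\begin{itemize}
\item[(i)] The only hook of size $N$ in $\Omega$ is $(N)$.
\item[(ii)] For $2\le i\le k$, the almost hook $\lambda=(N-i,2,1^{i-2})$ has $Z^\lambda=\binom{k-1}{i-1}$.
\item[(iii)] For $\mu\vdash N$, the partition $\hat\mu=(1^N)+\mu'$ has $Z^{\hat\mu}=Z^\mu$.
\item[(iv)] We have $Z^{(8,8)}\ge3$.
\end{itemize}
\end{lem}

\begin{proof}
We have $s_\lambda[x-t]=x^{|\lambda|-i}(-t)^{i-1}(x-t)$ for a hook with $i$ parts, and $s_\lambda[x-t]=0$ for a non-hook. By induction $F_N[x-t]=x^{N-1}(x-t)$, which gives (i). It follows that $F_{N-1}[x-t]=x^{N-1-k}(x-t)^k$, so the hook with $i$ parts occurs $\binom{k-1}{i-1}$ times in $F_{N-1}$. Since $P_N$ is transitive, $F_N$ restricts to $F_{N-1}$. Now (ii) follows from (i) and the branching rule.

The leading term in $t$ of $F_{2N}[X-t]=F_N[h_2[X]-tX]$ is $(-t)^N\omega F_N[X]$. With \eqref{eq:lead} this gives (iii). Finally $F_4=s_4+s_{22}$, and $s_{44}$ occurs in both $h_2[s_4]$ and $h_2[s_{22}]$. Hence $F_{16}\ge h_2[2s_{44}]\ge3s_{88}$.
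\end{proof}

\begin{rem}\label{rem:unbalanced}
Let $n=2^k\ge16$ and $\mu=(n/2-1,1)$. Then $\lambda=\hat\mu=(3,2^{n/2-2},1)$ has $\ell(\lambda)=b_n(m(\lambda))$, but $Z^\lambda=0$. So Theorem A(iii) needs a hypothesis on the interior.
\end{rem}

\section{The threshold}

In this section we prove Theorem A. The inductions in \cite{GL1,V} combine \emph{distinct} constituents of smaller permutation characters. We use instead constituents of multiplicity at least three, which can be combined freely. The underlying multiplicity formula for wreath products appears in \cite[Section 2]{LO}.

\begin{defn}
A partition $\mu$ is \emph{rich} if $|\mu|$ is a power of $2$ and $Z^\mu\ge3$.
\end{defn}

\begin{lem}\label{lem:rich}
If $\mu$ is rich and $\kappa\in\Omega$, then $Z^\lambda\ge3$ for all $\lambda\in\mu\star\kappa$. Consequently, let $\mu^1,\dots,\mu^k\in\Omega$ have $2$-power sizes, and suppose that those which are not rich have distinct sizes. Then $\mu^1\star\cdots\star\mu^k\subseteq\Omega$.
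\end{lem}

\begin{proof}
First let $|\kappa|=|\mu|=N$. If $\kappa\ne\mu$, then $F_{2N}\ge3s_\mu s_\kappa$. If $\kappa=\mu$, then $F_{2N}\ge h_2[3s_\mu]\ge3s_\mu^2$. So every member of $\mu\star\kappa$ is rich.

In general, $\lambda\in\mu\star\kappa^1\star\cdots\star\kappa^t$, where the $\kappa^i\in\Omega$ have distinct $2$-power sizes. As long as the rich factor has the same size as some $\kappa^i$, replace these two factors by a member of their product, chosen so that $\lambda$ remains in the whole product. The new factor is rich. We end with factors of distinct $2$-power sizes, one of them rich, so $Z^\lambda\ge3$. The last assertion follows by multiplying the non-rich factors first.
\end{proof}

\begin{proof}[Proof of Theorem A(i)]
We claim that $\ell(\mu)\le1+(i-1)m(\mu)$ for every $\mu\in\Omega$ of size $2^i$ with $i\ge1$. For hooks, and so for $i=1$, this is Lemma \ref{lem:values}(i). Otherwise $m(\mu)\ge1$. As $F_{2^i}\le F_{2^{i-1}}^2$, induction and Lemma \ref{lem:hook}(i) give $\ell(\mu)\le2+(i-2)m(\mu)$, and the claim follows.

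Take $j,q,r$ as in \eqref{eq:b}. Then $F_n\le F_{2^j}^{\,q}F_{n-2^jq}$. So $\lambda$ lies in a product of $q+r$ members of $\Omega$ whose sizes are powers of $2$ not exceeding $2^j$. Each factor $\mu$ has $\ell(\mu)\le1+(j-1)m(\mu)$. Summing, and using Lemma \ref{lem:hook}(i) again, we get $\ell\le b_n(m)$.
\end{proof}

Let $1\le u\le n/4$, and take $j,q,r$ as in \eqref{eq:b} with $m=u$. Then $j\ge2$ and $u\le q<2u$. The \emph{$u$-expansion} of $n$ writes $n$ as a sum of $u$ \emph{large terms} and $r$ \emph{small terms}. Of the large terms, $2u-q$ equal $2^j$ and $q-u$ equal $2^{j+1}$. The small terms are the distinct powers of $2$ with sum $n-2^jq$. Observe that
\begin{equation}\label{eq:exp}
r+\sum_{\text{large terms }2^s}s\ =\ b_n(u)\ \ge\ ju+r.
\end{equation}

\begin{proof}[Proof of Theorem A(ii)]
First let $m\le n/16$ and $m<\ell\le b_n(m)-m+1$. In the $m$-expansion of $n$ we have $j\ge4$. To each small term attach the one-row partition of that size. To each large term $2^s$ attach an almost hook of size $2^s$ with between $2$ and $s-1$ parts, except that one of them may have $s$ parts. By Lemma \ref{lem:values}(ii) they all lie in $\Omega$, and all but at most one of the almost hooks are rich. So the product of these $m+r$ partitions lies in $\Omega$, by Lemma \ref{lem:rich}. By \eqref{eq:exp} we can make their total number of parts equal to $\max\{\ell,2m+r\}$. As $\sI\lambda\in(1)^{\star m}$, Lemma \ref{lem:hook}(ii) shows that $\lambda$ lies in the product.

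Next let $m\le n/16$ and $\ell\le m$. Put $u=\lfloor|\sR\lambda|/2\rfloor$. Since $|\sR\lambda|=m+\ell-1$, we have $1\le\ell-1\le u\le m$. So $\sR\lambda$ has at most $u$ parts, and it dominates $(2^u)$ or $(3,2^{u-1})$. To the small terms of the $u$-expansion attach rows. To each large term $2^s$, where $s\ge4$, attach the rich partition $(2^s-2,2)$. If $|\sR\lambda|$ is odd, replace one of these by $(2^s-3,3)$. This lies in $\Omega$, because it belongs to $(2^{s-1})\star(2^{s-1}-2,2)$. The product lies in $\Omega$ by Lemma \ref{lem:rich}, and it contains $\lambda$ by (L2) and row removal.

Now let $m\ge40\ell$. Let $N$ be the largest power of $2$ with $N\ell\le n$, and put $k=\lfloor n/N\rfloor$. Then $N\ge32$ and $k<2\ell$. Deleting one row and seven columns from $\lambda$ leaves at least $m-6(\ell-1)\ge16k$ boxes. By Lemma \ref{lem:tiles} we have $\lambda\in(8,8)^{\star k}\star\pi$, where $\ell(\pi)\le\ell$ and $|\pi|=n-16k\ge\ell N/2$. Thus $\pi$ dominates every partition of $|\pi|$ with parts at most $N/2$. By (L2),
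$$\lambda\in\big((8,8)\star(16)\star(32)\star\cdots\star(N/2)\big)^{\star k}\star\kappa,$$
where $\kappa$ lies in the product of the rows given by the binary expansion of $n-kN$. Then $\kappa\in\Omega$. Every member of the bracket is rich, by Lemmas \ref{lem:values}(iv) and \ref{lem:rich}. Hence $\lambda\in\Omega$.

Finally let $2\le\ell\le b_n(m)/200$. If $m\le n/16$, then $b_n(m)\ge4m$, so $\ell\le b_n(m)-m$. If $m>n/16$, then $j\le3$ and $b_n(m)\le4m+2$, so $\ell\le m/40$.
\end{proof}

To reach the threshold itself we need rich partitions that lose none of the available length.

\begin{lem}\label{lem:double}
\begin{itemize}
\item[(i)] Let $\mu,\kappa\in\Omega$ be non-hooks of size $2^s$. Then $\Omega$ contains a partition of $2^{s+1}$ for which each of $\ell$, $a$, $m$ is the sum of its values on $\mu$ and $\kappa$.
\item[(ii)] Let $\mu\in\Omega$ be an almost hook of size $2^s$. Then there is a rich partition for which each of $\ell$, $a$, $m$ is $16$ times its value on $\mu$.
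\end{itemize}
\end{lem}

\begin{proof}
Order monomials first by their degree in $t$ and then by their degree in $x$. By \eqref{eq:lead}, the leading term of $s_\lambda[X+x-t]$ is $(-t)^{\ell(\lambda)}x^{a(\lambda)}s_{\sI\lambda}[X]$. Let $f$ be homogeneous and Schur-positive, and let $(-t)^\ell x^ag$ be the leading term of $f[X+x-t]$. Then $\langle g,s_\nu\rangle$ is the multiplicity in $f$ of the partition with invariants $\ell,a$ and interior $\nu$.

Leading terms are multiplicative. Also $h_2[f]=\frac12(f^2+p_2[f])$. So if $g$ has positive degree, the leading term for $h_2[f]$ is $t^{2\ell}x^{2a}h_2[g]$ when $\ell$ is even, and $t^{2\ell}x^{2a}e_2[g]$ when $\ell$ is odd.

For (i), apply this to $s_\mu s_\kappa$ if $\mu\ne\kappa$, and to $h_2[s_\mu]$ otherwise. For (ii), note that $h_2[h_2[h_2[h_2[s_\mu]]]]\le F_{2^{s+4}}$. Its leading coefficient is $F_{16}$ or $h_2[h_2[h_2[e_2]]]=\omega F_{16}$, and $Z^{(14,2)}=3$.
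\end{proof}

\begin{lem}\label{lem:list}
Let $1\le u\le n/4$, let $j,r$ be as in the $u$-expansion of $n$, and let $2u+r\le L\le b_n(u)$. There are non-empty partitions $\mu^1,\dots,\mu^k$ of total size $n$ such that $\mu^1\star\cdots\star\mu^k\subseteq\Omega$ and
$$\sum_i\ell(\mu^i)=L,\qquad\sum_i m(\mu^i)=u,\qquad m(\mu^i)\le75,\qquad|\mu^i|\le75\cdot2^{j+1}.$$
\end{lem}

\begin{proof}
Attach rows to the small terms. To each large term $2^s$ attach an almost hook with between $2$ and $s$ parts. By \eqref{eq:exp} we can make the total number of parts equal to $L$, with all but at most one of the almost hooks having exactly $2$ or $s$ parts. Then at most five different almost hooks occur.

Replace groups of $16$ equal almost hooks by rich partitions, using Lemma \ref{lem:double}(ii), until at most $75$ remain. Combine the remaining ones in pairs, using Lemma \ref{lem:double}(i), until their sizes are distinct. These sizes are at least $2^j$, so they differ from the small terms. Lemma \ref{lem:rich} now applies.
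\end{proof}

The other ingredient concerns only Littlewood--Richardson coefficients.

\begin{prop}\label{prop:product}
For every $D\in\mathbb N$ there is $\eps(D)>0$ with the following property. Let $\gamma^1,\dots,\gamma^k$ be non-empty partitions of size at most $D$, and let $|\lambda|=\sum_i|\gamma^i|$. Then $\lambda\in\gamma^1\star\cdots\star\gamma^k$ in each of the following cases:
\begin{itemize}
\item[(a)] $\lambda$ is $\eps(D)$-balanced;
\item[(b)] $\sI\lambda$ is $\eps(D)$-balanced, $\ell(\lambda)\le\sum_i\ell(\gamma^i)$ and $a(\lambda)\le\sum_i a(\gamma^i)$.
\end{itemize}
\end{prop}

We prove this in Section \ref{sec:product}. Note that an $\eps$-balanced partition has size at least $\eps^{-2}$.

\begin{proof}[Proof of Theorem A(iii)]
Let $\eps=\min\{\eps(75),\eps(2^{15}),1/32\}$, so that $n>m\ge1024$. Suppose that $\ell\le b_n(m)$. By part (i), we need only show that $\lambda\in\Omega$.

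First let $m\le n/16$. By part (ii) we may assume that $\ell>b_n(m)-m$, so $\ell\ge2m+r$ by \eqref{eq:exp}. Take the $\mu^i$ of Lemma \ref{lem:list} with $u=m$ and $L=\ell$. By Proposition \ref{prop:product}(a), $\sI\lambda$ lies in the product of their interiors. So $\lambda\in\mu^1\star\cdots\star\mu^k\subseteq\Omega$, by Lemma \ref{lem:hook}(ii).

Now let $m>n/16$. Put $u_0=\lceil n/128\rceil\ge9$ and $u_1=\min\{m,\lfloor n/4\rfloor\}$. Then $u_0\le u_1$ and $b_n(u_1)=b_n(m)$. Let $u\in[u_0,u_1]$ be minimal with $b_n(u)\ge\ell$. In the $u$-expansion we have $r\le j\le7$. Put $L=\max\{\ell,2u+r\}$, so that $L\le b_n(u)$. We claim that
\begin{equation}\label{eq:Lu}
L+u\le\ell+m.
\end{equation}
If $L=\ell$, this holds because $u\le m$. If $L=2u+r$ and $u=u_0$, then $L+u\le3u_0+7\le n/16<m$. It remains to show that $L=\ell$ when $u>u_0$. In that case $\ell>b_n(u-1)$. If $u-1\le n/8$, then $b_n(u-1)\ge3(u-1)\ge2u+7$. Otherwise $j=2$ for both $u-1$ and $u$, and $b_n(u-1)=\lfloor n/4\rfloor+r+u-1\ge2u+r-1$. Either way $\ell\ge2u+r$, which proves \eqref{eq:Lu}.

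The partitions $\mu^i$ given by Lemma \ref{lem:list} have size at most $2^{15}$. They satisfy $\sum_i\ell(\mu^i)=L\ge\ell$, and $\sum_i a(\mu^i)=n-L-u\ge a(\lambda)$ by \eqref{eq:Lu}. By Proposition \ref{prop:product}(b), their product contains $\lambda$.
\end{proof}

\section{The proof of Proposition \ref{prop:product}}\label{sec:product}

We first show that a suitable power of any partition supplies a rectangle together with a box that can be placed freely.

\begin{lem}\label{lem:absorb}
For every non-empty partition $\gamma$ there are $N\in\mathbb N$ and a non-empty rectangle $Q$ such that $Q\star(1)\subseteq\gamma^{\star N}$.
\end{lem}

\begin{proof}
Let $g=|\gamma|$ and $h=\ell(\gamma)$. The partition $(2\gamma_1,\dots,2\gamma_{h-1},2\gamma_h-1,1)$ lies in $\gamma\star\gamma$: fill the new boxes of row $i\le h$ with $i$, and the last box with $h$. Let $\mu\in\gamma^{\star4g}$ be the union of $2g$ copies of it. Then $\mu$ has $d+1$ parts, where $d=2g(h+1)-1$, and its last part is $1$. Let $\mu^-$ be $\mu$ without its last part.

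Write $V_\nu$ for the irreducible $\mathrm{SL}_d(\mathbb C)$-module labelled by $\nu$. Since $0<h<d$ and $\gcd(g,d)=1$, the module $V=V_\gamma$ is faithful. Its dual is an exterior power of $V$, so every irreducible module occurs in some tensor power of $V$. Choose $N_1$ and $N_2$ such that $V^{\otimes N_1}$ contains $V_{(1)}$ and $V_{\mu^-}\otimes V^{\otimes N_2}$ contains the trivial module. The action of the centre shows that $gN_1\equiv1\equiv g(N_2+4g)\pmod d$. Hence $N_1\equiv N_2+4g\pmod d$.

For $i\le d$ we have $(i^d)\in(1^i)^{\star d}$, by the conjugate of (L2). Summing over the columns of $\gamma$ and using (L3), we get $(g^d)\in\gamma^{\star d}$. So $V^{\otimes d}$ contains the trivial module, and we may increase $N_1$ and $N_2$ by multiples of $d$. We can therefore assume that $N_1=N_2+4g=N$, with $gN=dw+1$ and $w\ge1$.

Then $(w+1,w^{d-1})\in\gamma^{\star N}$, and $(w^d)\in\mu^-\star\pi$ for some $\pi\in\gamma^{\star N_2}$. The skew shapes $(w^d,1)/\mu$ and $(w^d)/\mu^-$ coincide, so $(w^d,1)\in\mu\star\pi\subseteq\gamma^{\star N}$. Take $Q=(w^d)$.
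\end{proof}

\begin{lem}\label{lem:a}
Proposition \ref{prop:product}(a) holds with some constant $\eps_0(D)>0$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:absorb} to every non-empty $\gamma$ of size at most $D$. Let $S\ge D$ be a common multiple of the sides of all the resulting rectangles. By tiling the square $(S^S)$, we see that for each $\gamma$ the product of a fixed number of copies of $\gamma$ contains $(S^S)\star(1)^{\star e}$, for some $1\le e\le S^2$. Call such a collection of copies a \emph{batch}.

Divide the $\gamma^i$ into $v$ batches and at most $C$ leftover partitions, where $C$ depends only on $D$. With $n=|\lambda|$ we have
$$(S^2+1)v\le n\le2S^2v+CD,\qquad\text{so}\qquad S^2v\le n-\frac{n-CD}{2S^2}.$$
Deleting $S-1$ rows and $S-1$ columns from an $\eps_0$-balanced $\lambda$ leaves at least $n-2S\eps_0n$ boxes. Since $n\ge\eps_0^{-2}$, this is at least $S^2(v+C)$ once $\eps_0$ is small enough in terms of $D$.

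By Lemma \ref{lem:tiles}, $\lambda$ contains a member of $(S^S)^{\star(v+C)}$. Every leftover partition is contained in $(S^S)$. So $\lambda$ lies in the product of $(S^S)^{\star v}$, the leftover partitions, and some copies of $(1)$. Comparing sizes, the number of these copies is the number supplied by the batches.
\end{proof}

The next lemma lets us lower the total number of parts to a prescribed value while keeping the factors bounded.

\begin{lem}\label{lem:merge}
Let $\gamma^1,\dots,\gamma^k$ be non-empty, of size at most $D$ and of total size $n$. Let $\delta>0$, put $s=\lceil2D/\delta\rceil$, and suppose that $n\ge2D/\delta$. Let $L$ be an integer with $\delta n\le L\le\sum_i\ell(\gamma^i)$. Then there are non-empty partitions $\kappa^i$ of size at most $sD$, whose product is contained in $\gamma^1\star\cdots\star\gamma^k$, such that $\sum_i\ell(\kappa^i)=L$ and $\sum_i a(\kappa^i)\ge\sum_i a(\gamma^i)$.
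\end{lem}

\begin{proof}
For $1\le e\le\min\{\ell(\alpha),\ell(\beta)\}$, let $\alpha\vee_e\beta$ have parts $\alpha_i+\beta_i$ for $i\le e$, and parts $\alpha_i$ and $\beta_i$ for $i>e$. It lies in $\alpha\star\beta$, by (L1) and $e$ row removals. It has $\ell(\alpha)+\ell(\beta)-e$ parts, and $a(\alpha\vee_e\beta)>a(\alpha)+a(\beta)$.

Divide the $\gamma^i$ into $\lceil k/s\rceil$ groups of at most $s$ members. Replace two members $\alpha,\beta$ of a group successively by $\alpha\vee_1\beta,\ \alpha\vee_2\beta,\ \dots,\ \alpha+\beta$. Continue in this way until each group has one member. Each step lowers the total number of parts by exactly one, and the final total is at most $D\lceil k/s\rceil\le\delta n$. Stop when the total is $L$.
\end{proof}

\begin{lem}\label{lem:row}
For every $D$ there is $\eps_1(D)>0$ with the following property. Suppose that the $\gamma^i$ have size at most $D$, that $|\lambda|=\sum_i|\gamma^i|$ and $\lambda_1\le\sum_i\gamma^i_1$, and that $\sR\lambda$ is $\eps_1(D)$-balanced. Then $\lambda\in\gamma^1\star\cdots\star\gamma^k$.
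\end{lem}

\begin{proof}
Discard empty factors, and let $n=|\lambda|$, $\delta=\eps_0(D)$ and $s=\lceil2D/\delta\rceil$. Choose $\eps_1\le\min\{\delta/2,\eps_0(sD)\}$ so small that $\eps_1^{-2}\ge2D/\delta$. If $\lambda_1\le\delta n$, then $\lambda$ is $\delta$-balanced and Lemma \ref{lem:a} applies. Otherwise, apply Lemma \ref{lem:merge} to the conjugates of the $\gamma^i$, with $L=\lambda_1$. This replaces the $\gamma^i$ by partitions of size at most $sD$ whose first parts sum to $\lambda_1$. Remove the first rows and apply Lemma \ref{lem:a} to $\sR\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:product}]
Only (b) remains. Let $n=|\lambda|$, $\ell=\ell(\lambda)$, $\delta=\eps_1(D)/D$ and $s=\lceil2D/\delta\rceil$, where we may assume that $\eps_1(D)\le1$. Choose $\eps(D)\le\min\{\eps_0(D),\eps_1(D)/2,\eps_1(sD)\}$ so small that $\eps(D)^{-2}\ge2D/\delta$.

If $\ell-1\le\eps_1(D)|\sR\lambda|$, then $\sR\lambda$ is $\eps_1(D)$-balanced. As $\lambda_1=a(\lambda)+1\le\sum_i\gamma^i_1$, Lemma \ref{lem:row} applies.

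Otherwise, note that $|\sR\lambda|+1=n-a(\lambda)\ge k\ge n/D$. Hence $\ell>\delta n$. Take the $\kappa^i$ of Lemma \ref{lem:merge} with $L=\ell$. The partition $\sC\lambda$ has first part $a(\lambda)\le\sum_i a(\kappa^i)$, and $\sR\sC\lambda$ is $\eps_1(sD)$-balanced. By Lemma \ref{lem:row}, $\sC\lambda$ lies in the product of the $\sC\kappa^i$. Column removal completes the proof.
\end{proof}

\section{Proof of Theorem B}

We call a box $(i,i')$ \emph{$K$-deep} if $i,i'>K$. The idea is to use up the long rows and columns of $\lambda$ in rich partitions, at the cost of some deep boxes, so that a balanced partition remains.

\begin{prop}\label{prop:peel}
Let $0<\eta,\theta\le\frac12$. There is $K_1$ with the following property. Suppose that $\lambda\vdash n$ has at least $(\frac14+\eta)n$ boxes that are $K_1$-deep, and that $\ell(\lambda)\le(\frac12-\eta)n$. Then $\lambda\in\pi\star\mu^1\star\cdots\star\mu^k$ for some $k\ge0$, where the $\mu^i$ are rich, $\pi$ is $\theta$-balanced and $|\pi|\ge\eta n/2$.
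\end{prop}

\begin{proof}
Choose a power of $2$, say $D$, with $d=D-32\ge128/\eta$. Let $\sigma$ be the rich partition with $(\ell,a,m)=(32,16,16)$ obtained from $(2,2)$ by Lemma \ref{lem:double}(ii). By Lemma \ref{lem:values}, $\tau=(D-2,2)$ and $\hat\tau=(D,D-2,2)'$ are also rich. Each line of the table gives a rich partition lying in the product of a column piece, a row piece and a further partition, its \emph{deep piece}.
$$\begin{array}{c|c|c|c|c}
\text{type}&\text{rich partition}&\text{column piece}&\text{row piece}&\text{size of deep piece}\\\hline
1&\sigma&(1^{32})&(16)&16\\
2&\sigma&(1^{32})&\emptyset&32\\
3&\tau&\emptyset&(d)&32\\
4&\hat\tau&(2^d)&\emptyset&64
\end{array}$$

Choose an integer $K_0\ge\max\{4/\eps(64),8/(\theta\eta)\}$. Then choose $K_1\ge8d/(\theta\eta)$ with $\eta\sum_{K=K_0}^{K_1}1/K>2$. Since $\sum_K(\lambda_{K+1}+\lambda'_{K+1})\le2n$, some $K\in[K_0,K_1]$ satisfies $K(\lambda_{K+1}+\lambda'_{K+1})\le\eta n$. As $n>K_1^2$, we also have $2Kd\le\theta\eta n/4$.

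Let $J$ be the diagram formed by the first $\lambda_{K+1}$ boxes of each of the first $K$ rows and the first $\lambda'_{K+1}$ boxes of each of the first $K$ columns. Then $|J|\le\eta n$. The shape $\lambda/J$ consists of three diagrams, no two of which share a row or a column. These are a diagram $\alpha$ in the first $K$ rows, a diagram $\beta'$ in the first $K$ columns, and the diagram $M$ of $K$-deep boxes. So $s_{\lambda/J}=s_{\beta'}s_\alpha s_M$. Both $J$ and $M$ have at most $n/K$ rows and at most $n/K$ columns. Since $|M|\ge(\frac14+\eta)n$, the partition $M$ is $\eps(64)$-balanced.

We now cut up $\alpha$ and $\beta'$. Put $z=\sum_i\lfloor\alpha_i/d\rfloor$. Then $\alpha\in\alpha^0\star(d)^{\star z}$ for some $\alpha^0$ with $|\alpha^0|\le Kd$. Put $\bar\beta_i=\lfloor\beta_i/d\rfloor$. Let $y\ge0$ be minimal with $y\ge2\bar\beta_1-|\bar\beta|$ and $y\equiv|\bar\beta|\pmod2$, and let $x=(|\bar\beta|-y)/2$. Then $x\ge0$ and $\bar\beta_1\le x+y$. So $\bar\beta\in(1,1)^{\star x}\star(1)^{\star y}$, by the conjugate of (L2). Multiplying by $d$, using (L3), and conjugating, we get
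$$\beta'\in\beta^0\star(2^d)^{\star x}\star(1^d)^{\star y}\quad\text{for some $\beta^0$ with }|\beta^0|\le Kd.$$

Put $w=\min\{z,\lfloor y/2\rfloor\}$. Cut $w$ of the rows $(d)$ into pieces $(16)$, and all the columns $(1^d)$ into pieces $(1^{32})$. The pieces we now have are exactly the row and column pieces of a list $\mu^1,\dots,\mu^k$ of rich partitions. It has $wd/16$ members of type $1$, $(y-2w)d/32$ of type $2$, $z-w$ of type $3$ and $x$ of type $4$. The total size of their deep pieces is
$$G=d(y-w)+32(z-w)+64x\le d(y-w)+\eta n/4 .$$

Here $y-w=\max\{\lceil y/2\rceil,y-z\}$, and $y\le\max\{1,2\bar\beta_1-|\bar\beta|\}\le\max\{1,\bar\beta_1\}$. Since $\beta_1\le(\frac12-\eta)n$, we have
$$d\lceil y/2\rceil\le n/4+d\le|M|-\eta n+d .$$
Also $d(y-z)\le\max\{d,\ 2\beta_1-|\beta|-|\alpha|+2Kd\}$, and
$$2\beta_1-|\beta|-|\alpha|\le(1-2\eta)n-(n-|M|-|J|)\le|M|-\eta n .$$
Therefore $G\le|M|-\eta n+2Kd+\eta n/4\le|M|-\eta n/2$. Apply Proposition \ref{prop:product}(a) to $M$, using the deep pieces and $|M|-G$ copies of $(1)$. It shows that $M$ lies in the product of the deep pieces and some $M^0\subseteq M$ with $|M^0|\ge\eta n/2$.

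Fix $\mu^0\in\beta^0\star\alpha^0\star M^0$. Restriction to Young subgroups is given by the coproduct of symmetric functions, which is a ring homomorphism. So the iterated coproduct of $s_{\beta'}s_\alpha s_M$ contains a tensor product whose zeroth factor is $s_{\beta^0}s_{\alpha^0}s_{M^0}$, and whose $i$th factor is the product of the Schur functions of the three pieces of $\mu^i$. Hence it contains $s_{\mu^0}\otimes\cdots\otimes s_{\mu^k}$. In other words, $\langle s_{\lambda/J},s_{\mu^0}\cdots s_{\mu^k}\rangle>0$.

It follows that $\lambda\in\pi\star\mu^1\star\cdots\star\mu^k$ for some $\pi\in J\star\mu^0$. We have $|\pi|\ge\eta n/2$. By (L1), both $\pi_1$ and $\ell(\pi)$ are at most $2n/K+2Kd\le\theta\eta n/2$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We may assume that $\eta\le\frac12$. Let $\eps$ be as in Theorem A(iii), and put $\theta=\min\{\eps/2,1/50\}$ and $\delta=\eta/20$. Take $K\ge3$ larger than the constants of Proposition \ref{prop:peel} for $(\eta,\theta)$ and for $(\delta,\theta)$. Then $m(\lambda)>n/4$, so necessity follows from Theorem A(i). Suppose that $\ell=\ell(\lambda)\le\lceil n/2\rceil$.

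If $\ell\le(\frac12-\delta)n$, apply Proposition \ref{prop:peel} to $\lambda$. The partition $\pi$ has $m(\pi)\ge(1-2\theta)|\pi|\ge40\,\ell(\pi)$, so $\pi\in\Omega$ by Theorem A(ii). Then $\lambda\in\Omega$ by Lemma \ref{lem:rich}.

Now let $\ell>(\frac12-\delta)n$, and put $\kappa=(\sC\lambda)'$. Then $(n-1)/2\le|\kappa|\le(\frac12+\delta)n$. The number of $(K-1)$-deep boxes of $\kappa$ is at least $(\frac14+\eta)n\ge(\frac12+\eta)|\kappa|$. In particular $\ell(\kappa)\le(\frac12-\eta)|\kappa|$. Proposition \ref{prop:peel} gives $\kappa\in\pi\star\mu^1\star\cdots\star\mu^k$, where the $\mu^i$ are rich, $\pi$ is $\theta$-balanced and $|\pi|\ge\eta n/5$. Put
$$\ell_0=\ell-\sum_i|\mu^i|=|\pi|-(n-2\ell).$$
As $-1\le n-2\ell\le\eta n/10$, we have $|\pi|/2\le\ell_0\le|\pi|+1$.

So $\lambda^0=(1^{\ell_0})+\pi'$ has exactly $\ell_0$ parts, and $\ell_0\le\lceil|\lambda^0|/2\rceil$. Its interior is $2\theta$-balanced, and has size at least $(1-\theta)|\pi|>|\lambda^0|/4$. Hence $\lambda^0\in\Omega$, by Theorem A(iii). Column removal gives $\lambda\in\lambda^0\star\hat\mu^1\star\cdots\star\hat\mu^k$, and the $\hat\mu^i$ are rich by Lemma \ref{lem:values}(iii). Thus $\lambda\in\Omega$, by Lemma \ref{lem:rich}.
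\end{proof}

\begin{proof}[Proof of Corollary C]
All $\lambda\vdash n$ with more than $\lceil n/2\rceil$ parts have $Z^\lambda=0$, since $F_n\le h_2^{\lfloor n/2\rfloor}h_1^{\,n-2\lfloor n/2\rfloor}$. The map $\sC$ takes them bijectively to the partitions of size less than $\lfloor n/2\rfloor$. This accounts for the sum. Let $E(n)$ be the number of other $\lambda\vdash n$ with $Z^\lambda=0$.

A partition is determined by its first $K$ rows, its first $K$ columns and its diagram of $K$-deep boxes. So Theorem B gives
$$E(n)\le(n+1)^{2K+1}\,p\big(\lfloor(\tfrac14+\eta)n\rfloor\big)$$
for every $\eta>0$, with $K$ depending only on $\eta$.

For the lower bound, let $n$ be large and put $m=\lfloor n/4\rfloor-1$. Every partition of $m$ is the interior of some $\lambda\vdash n$ with $\lceil n/2\rceil$ parts. Since $b_n(m)=\lceil n/2\rceil-1$, Theorem A(i) gives $E(n)\ge p(m)$. The result follows from $\log p(m)\sim\pi\sqrt{2m/3}$.
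\end{proof}

\section{Proof of Theorem D}

Let $\ev$ denote Sch\"utzenberger's evacuation. For a standard tableau $T$, let $T_N$ be the subtableau of entries at most $N$. Order the standard tableaux of each shape lexicographically by their row reading words, and put $\mathsf n(\lambda)=\sum_i(i-1)\lambda_i$.

\begin{defn}\label{def:dyadic}
The standard tableau with one box is \emph{dyadic}. Let $N$ be a power of $2$. A standard tableau $T$ of shape $\lambda\vdash2N$ is dyadic if $T_N$ and $(\ev T)_N$ are dyadic and
\begin{itemize}
\item either $T<\ev T$,
\item or $T=\ev T$ and $\mathsf n(\lambda)$ is even.
\end{itemize}
For general $n=2^{n_1}+\cdots+2^{n_t}$ with $n_1>\cdots>n_t$, cut the entries of $T$ into consecutive segments of these lengths. Then $T$ is dyadic if each segment is dyadic after rectification and renumbering.
\end{defn}

We use the following standard facts (see \cite[Chapter 7, Appendix 1]{St} and \cite{H}).

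\begin{itemize}
\item[(E1)] Let $A^1,\dots,A^t$ be standard tableaux of shapes $\mu^1,\dots,\mu^t$. Exactly $\langle s_{\mu^1}\cdots s_{\mu^t},s_\lambda\rangle$ standard tableaux of shape $\lambda$ have consecutive segments rectifying to $A^1,\dots,A^t$.
\item[(E2)] Evacuation is a shape-preserving involution, and it commutes with standardisation. If $T$ has $2N$ boxes, then $\ev T$ has descents $2N-i$, where $i$ runs over the descents of $T$. Moreover $(\ev T)_N$ is the evacuation of the rectified second half of $T$.
\item[(E3)] The elementary dual equivalences $d_i$, which permute the entries $i-1,i,i+1$, generate a group acting transitively on the standard tableaux of each shape. For $2N$ boxes we have $\ev\circ d_i=d_{2N+1-i}\circ\ev$.
\end{itemize}

Let $\lambda\vdash2N$ and $\alpha=(\alpha_1,\dots,\alpha_s)\vdash N$. Stembridge \cite{Ste} proved that the self-evacuating semistandard tableaux of shape $\lambda$ and weight $(\alpha_1,\dots,\alpha_s,\alpha_s,\dots,\alpha_1)$ are equinumerous with the domino tableaux of shape $\lambda$ and weight $\alpha$ (see also \cite{BK}). By the Pieri rule for dominoes \cite{CL}, this number is
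\begin{equation}\label{eq:domino}
(-1)^{\mathsf n(\lambda)}\langle p_2[h_\alpha],s_\lambda\rangle .
\end{equation}
Here we use that the number of vertical dominoes in a tiling of $\lambda$ has the parity of $\mathsf n(\lambda)$. The next lemma is a version of \cite[Theorem 1.1]{R} for standard tableaux.

\begin{lem}\label{lem:fixed}
Let $A$ be a standard tableau of shape $\mu\vdash N$. The number of standard tableaux $T$ of shape $\lambda\vdash2N$ with $\ev T=T$ and $T_N=A$ is $(-1)^{\mathsf n(\lambda)}\langle p_2[s_\mu],s_\lambda\rangle$.
\end{lem}

\begin{proof}
For $1<i<N$, the involutions $d_i$ and $d_{2N+1-i}$ act on different halves of $T$, so they commute. By (E3) their product commutes with $\ev$, and it acts on $T_N$ as $d_i$. So the required number depends only on $\mu$. Call it $y_\mu$.

The Kostka number $K_{\mu\alpha}$ counts the standard tableaux of shape $\mu$ whose descents are partial sums of $\alpha$. By (E2), $\sum_\mu y_\mu K_{\mu\alpha}$ therefore counts the self-evacuating semistandard tableaux of shape $\lambda$ and weight $(\alpha_1,\dots,\alpha_s,\alpha_s,\dots,\alpha_1)$. So it equals \eqref{eq:domino}. The lemma follows because $h_\alpha=\sum_\mu K_{\mu\alpha}s_\mu$ and the Kostka matrix is invertible.
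\end{proof}

\begin{proof}[Proof of Theorem D]
By (E1) we may assume that $|\lambda|$ is a power of $2$. We argue by induction, the case $|\lambda|=1$ being clear. Let $\lambda\vdash2N$, and let $\mathcal X$ be the set of standard tableaux $T$ of shape $\lambda$ such that $T_N$ and $(\ev T)_N$ are dyadic. By (E1), (E2) and induction, $|\mathcal X|=\langle F_N^2,s_\lambda\rangle$.

Evacuation acts on $\mathcal X$. By Lemma \ref{lem:fixed} and induction, it has $y=(-1)^{\mathsf n(\lambda)}\langle p_2[F_N],s_\lambda\rangle$ fixed points. Each orbit of size two contains one dyadic tableau, and the fixed points are dyadic exactly when $\mathsf n(\lambda)$ is even. So the number of dyadic tableaux of shape $\lambda$ is
$$\tfrac12\big(|\mathcal X|+(-1)^{\mathsf n(\lambda)}y\big)=\big\langle\tfrac12(F_N^2+p_2[F_N]),s_\lambda\big\rangle=\langle F_{2N},s_\lambda\rangle=Z^\lambda.\qedhere$$
\end{proof}

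\end{document}
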